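\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tcolorbox}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{Assumption}{Assumption}
\newtheorem{Definition}{Definition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{Remark}{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\bP}{\mathbb P}
\newcommand{\cI}{\mathcal I}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\Comp}{\mathfrak C}
\newcommand{\Rad}{\operatorname{Rad}}
\newcommand{\inr}[1]{\langle #1\rangle}

\title{A short proof that ERM and RERM withstand\\ malicious outliers in the labels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

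\begin{abstract}
Chinot proved that, for a convex $L$-Lipschitz loss and under a local Bernstein
condition with parameter $A$, corrupting $|\cO|$ labels out of $N$ adds at most
a multiple of $AL|\cO|/N$ to the $L_2$-error of the empirical risk minimizer,
regularized or not. That proof rests on the majorizing measure theorem, generic
chaining and the Talagrand--Bousquet inequality. We give a self-contained proof
that uses none of them. They are replaced by two lemmas, each derived in less
than a page from the inequalities of Jensen and H\"older. One argument then
covers both estimators, for sub-Gaussian and for locally bounded classes. The
original statement omits two conditions that its proof uses, and we show by
examples that it is false without them.
\end{abstract}

\section{Introduction}

Let $(X,Y)$ have law $P$ on $\cX\times\cY$, where $\cY\subset\R$, and let $\mu$
be the law of $X$. Consider a class $F\subset L_2(\mu)$ of functions from $\cX$
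to $\cY$ and a loss $\ell$, and write $\ell_f(x,y)=\ell(f(x),y)$. The target is
the \emph{oracle} $f^*$, the minimizer of $P\ell_f$ over $F$, whose existence
and uniqueness we take for granted. Put $\cL_f=\ell_f-\ell_{f^*}$, so that the
excess risk $P\cL_f$ is non-negative on $F$.

Chinot~\cite{Chi} showed that empirical risk minimization still estimates $f^*$
well when an adversary chooses some of the labels. The statistical reason is
simple: with a Lipschitz loss, a single label has bounded influence. The proof,
however, invokes two deep theorems on suprema of random processes. This
suggests a question:
\begin{center}
Can the same bounds be obtained from first principles?
\end{center}

\subsection{Setting}

We observe $(X_i,Y_i)_{i=1}^N$. The indices are split into two fixed but unknown
sets, the \textbf{informative} data $\cI$ and the \textbf{outliers} $\cO$, with
$|\cO|\le|\cI|$.

\begin{Assumption}\label{a:data}
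The inputs $X_1,\dots,X_N$ are independent with law $\mu$, and the pairs
$(X_i,Y_i)$, $i\in\cI$, are independent with law $P$.
\end{Assumption}

\begin{Assumption}\label{a:convex}
$F$ is a convex set, and every map $\ell(\cdot,y)$ is convex and $L$-Lipschitz.
\end{Assumption}

The labels indexed by $\cO$ are arbitrary and may depend on all the other data.
Let $P_N$ be the empirical measure of the whole sample. Given a norm
$\|\cdot\|$ on a linear space containing $F$ and $\lambda>0$, the empirical risk
minimizer (ERM) and its regularized version (RERM) are any
\[
\hat f_N\in\operatorname*{argmin}_{f\in F}P_N\ell_f
\qquad\text{and}\qquad
\hat f_N^\lambda\in\operatorname*{argmin}_{f\in F}
\big(P_N\ell_f+\lambda\|f\|\big).
\]

\subsection{Our contributions}

We reprove the two main results of~\cite{Chi}, Theorems~1 and~3 of the arXiv
version, each in both of its cases. The rates and the confidence level are
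kept, and the constants are explicit.
\begin{tcolorbox}
The bound $r_N+AL|\cO|/N$ for ERM and RERM, where $r_N$ is the rate without
outliers, can be proved using only the inequalities of Jensen, H\"older and
Markov and a translation of the Gaussian density.
\end{tcolorbox}
The simplification has three parts.
\begin{enumerate}
\item For sub-Gaussian classes, Lemma~\ref{l:sg} bounds the Laplace transform
of a supremum directly by the Gaussian mean-width. We define one finite number
$M$ and check that $M\le\sqrt M$. No net, partition, majorizing measure or
Gaussian concentration inequality is involved.
\item For bounded classes, Lemma~\ref{l:b} is a form of Talagrand's
concentration inequality. It follows by induction from $e^x\le1+x+x^2$.
\item The two lemmas yield the same estimate. Applied to the informative data
and to the outliers alike, it gives one lower bound on $P_N\cL_f$
(Proposition~\ref{p:main}). Every conclusion is read off from this bound at a
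single point of the segment joining $f^*$ to the estimator.
\end{enumerate}

Our statements differ from a literal reading of~\cite{Chi} in two substantive
respects. The sub-Gaussian condition must hold for differences $f-g$, and not
only for $f-f^*$. For bounded classes with $AL<1$, the confidence term must be
$\sqrt{AL\log(1/\delta)/N}$ rather than $AL\sqrt{\log(1/\delta)/N}$. The proof
in~\cite{Chi} uses both conditions, and Appendix~\ref{s:ex} shows that the
theorem is false if either is dropped.

\subsection{Related literature}

Dalalyan and Thompson~\cite{DT} studied corrupted labels for the
$\ell_1$-penalized Huber estimator, and~\cite{Chi} treats general classes and
losses. The local Bernstein condition and the localization by convexity come
from Chinot, Lecu\'e and Lerasle~\cite{CLL1,CLL2}. The sparsity equation and its
use are due to Lecu\'e and Mendelson~\cite{LM}. We keep these ideas, as well as
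the Lipschitz bound on the outliers' losses from~\cite{Chi}.

The comparison of a sub-Gaussian process with a Gaussian one is Talagrand's
theorem~\cite{T87}, and it has recently received shorter proofs. Liu~\cite{Liu}
reduces it by tensorization to the Dudley--Fernique theorem on stationary
processes; see also van Handel~\cite{vH25}. Zadik~\cite{Zad} and Pathak and
Zhivotovskiy~\cite{PZ2} prove the lower bound in the majorizing measure theorem
through rate-distortion functions and minimax duality. The comparison then
follows by chaining. The note of Song and Talagrand~\cite{ST} takes the theorem
of~\cite{T87} as an input.

Two steps in our proof of Lemma~\ref{l:sg} have clear precedents.
Inequality~\eqref{e:area} is a one-step version of the identity of Pathak and
Zhivotovskiy~\cite{PZ1} and Zadik~\cite{Zad}, which expresses the mean-width as
an integrated least-squares error. It is also close to van Handel's
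interpolation method~\cite{vH18}. Inequality~\eqref{e:shift} is the usual
PAC-Bayesian change of measure, which Audibert and Bousquet~\cite{AB} combined
with chaining. To our knowledge, the self-improving argument that joins the two
steps is new.

Lemma~\ref{l:b} is a version, with non-sharp constants, of the inequality of
Talagrand~\cite{T96} and Bousquet~\cite{Bou}, usually proved by Ledoux's entropy
method~\cite{Led}. Our induction is modelled on Maurey's tensorization of the
property~$(\tau)$~\cite{Mau}. Samson~\cite{Sam} applied infimum convolutions to
empirical processes.

\medskip
Sections~\ref{s:erm} and~\ref{s:rerm} state the results for ERM and RERM.
Appendix~\ref{s:proof} contains the whole proof, and Appendix~\ref{s:ex} the two
counterexamples.

\paragraph{Notations.}
We write $\|\cdot\|_{L_2}$ for the norm of $L_2(\mu)$, $|\cdot|$ for the
Euclidean norm or a cardinality, and $a\vee b=\max(a,b)$. We make the usual
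measurability convention that suprema of processes may be computed over
countable subclasses.

\section{Non-regularized procedures}\label{s:erm}

\subsection{Complexity measures and parameters}

For $H\subset F$ and $J\subset\{1,\dots,N\}$, the \textbf{Gaussian mean-width}
and the \textbf{Rademacher complexity} are
\[
w(H)=\E\sup_{f\in H}G_f,\qquad
\Rad_J(H)=\E\sup_{f\in H}\sum_{i\in J}\sigma_if(X_i).
\]
Here $(G_f)$ is the centered Gaussian process whose covariance is the inner
product of $L_2(\mu)$, and the $\sigma_i$ are independent uniform signs,
independent of the data. Fix $A>0$ and $\delta\in(0,1)$.

\begin{Definition}\label{d:frame}
We consider two frameworks for a class $H\subset F$. Each comes with a
complexity $\Comp$ and a number $K$.
\begin{enumerate}
\item $H$ is \textbf{sub-Gaussian} if
$\E e^{\beta(f-g)(X)}\le e^{\beta^2\|f-g\|_{L_2}^2/2}$ for all $f,g\in H$ and
$\beta>0$. In this framework $\Comp=\sqrt{|\cI|}\,w$ and $K=AL$.
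\item $H$ is \textbf{bounded} if $|f(x)-f^*(x)|\le1$ for all $f\in H$ and
$x\in\cX$. In this framework $\Comp=\Rad_\cI$ and $K=AL\vee1$.
\end{enumerate}
\end{Definition}

If $F$ is symmetric about $f^*$, for instance a linear space, then
$F-F=2(F-f^*)$. In that case the first condition follows from the assumption,
made in~\cite{Chi}, that $F-f^*$ is $1$-sub-Gaussian.

\begin{Definition}\label{d:rate}
For $r>0$ and $\rho\in(0,\infty]$, let
\[
\cF_{r,\rho}=\{f\in F:\ \|f-f^*\|_{L_2}\le r,\ \|f-f^*\|\le\rho\},
\]
where the second constraint is absent if $\rho=\infty$, and let
$r_\cI(A,\rho)=\inf\{s>0:\ AL\,\Comp(\cF_{s,\rho})\le|\cI|s^2\}$.
The pair $(r,\rho)$ is \textbf{admissible} if $\cF_{r,\rho}$ is sub-Gaussian or
bounded and, with the corresponding $\Comp$ and $K$,
\begin{equation}\label{e:rate}
r\ \ge\ 2^{13}\bigg(r_\cI(A,\rho)\vee
\sqrt{\frac{ALK\log(1/\delta)}N}\vee AL\frac{|\cO|}N\bigg).
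\end{equation}
\end{Definition}

The middle term equals $AL\sqrt{\log(1/\delta)/N}$ in the sub-Gaussian
framework, and also in the bounded one when $AL\ge1$. An absolute constant
inside the definition of $r_\cI$, as in~\cite{Chi}, would change $r_\cI$ by an
absolute factor only.

\subsection{Local Bernstein condition and main result}

\begin{Assumption}\label{a:bern}
Every $f\in\cF_{r,\rho}$ with $\|f-f^*\|_{L_2}=r$ satisfies $r^2\le A\,P\cL_f$.
\end{Assumption}

\begin{Theorem}\label{t:erm}
Let $(r,\infty)$ be admissible, and let Assumptions~\ref{a:data},
\ref{a:convex} and~\ref{a:bern} hold with $\rho=\infty$. Then, with probability
greater than $1-\delta$,
\[
\|\hat f_N-f^*\|_{L_2}\le r\qquad\text{and}\qquad
P\cL_{\hat f_N}\le\frac{r^2}{4A}.
\]
\end{Theorem}

\begin{Remark}
The normalizations in Definition~\ref{d:frame} are immaterial. For a
sub-Gaussian constant $B\ge1$, the proof goes through with $BL$ in place of $L$.
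For a uniform bound $b$, it goes through with $K=AL\vee b$.
\end{Remark}

\section{High dimensional setting}\label{s:rerm}

\subsection{Sparsity equation}

Let $\Gamma_{f^*}(\rho)$ be the set of all subgradients of $\|\cdot\|$ at points
$v\in F$ with $\|v-f^*\|\le\rho/20$.

\begin{Definition}
A pair $(r,\rho)$ with $\rho<\infty$ satisfies the \textbf{sparsity equation} if
\[
\sup_{z^*\in\Gamma_{f^*}(\rho)}z^*(f-f^*)\ge\frac{4\rho}5
\quad\text{for every }f\in\cF_{r,\rho}\text{ with }\|f-f^*\|=\rho.
\]
\end{Definition}

\subsection{Main result}

\begin{Theorem}\label{t:rerm}
Let $(r,\rho)$ be admissible and satisfy the sparsity equation, and let
Assumptions~\ref{a:data}, \ref{a:convex} and~\ref{a:bern} hold. Take
$\lambda=r^2/(4A\rho)$. Then, with probability greater than $1-\delta$,
\[
\|\hat f_N^\lambda-f^*\|_{L_2}\le r,\qquad
\|\hat f_N^\lambda-f^*\|\le\rho
\qquad\text{and}\qquad P\cL_{\hat f_N^\lambda}\le\frac{3r^2}{4A}.
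\]
\end{Theorem}

\begin{Remark}
At three places we follow the proof of \cite[Theorem~3]{Chi} rather than what
appear to be misprints in the arXiv text. The sparsity equation is printed on
the ball $\|f-f^*\|\le\rho$, where it always fails at $f=f^*$. Boundedness is
printed on the $L_2$-sphere but used on the ball. The absolute constant
in~\eqref{e:rate} is missing from the definition of the radius, although it is
present in the applications.
\end{Remark}

\section{Conclusion and perspectives}

The robustness of ERM and RERM to corrupted labels needs neither majorizing
measures nor a sharp concentration inequality. Taking $\cO=\emptyset$, the same
holds for the corresponding bounds without contamination. We have not tried to
optimize the constants. Lemmas~\ref{l:sg} and~\ref{l:b} do not refer to the
statistical problem, and they can serve in other localization arguments where
absolute factors do not matter.

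\appendix

\section{Proofs of the main theorems}\label{s:proof}

\subsection{Two bounds on Laplace transforms}

\begin{Lemma}\label{l:sg}
Let $T\subset\R^d$ be a finite set containing $0$. Let $(\xi_t)_{t\in T}$ be
random variables with $\xi_0=0$ and
$\E e^{\beta(\xi_s-\xi_t)}\le e^{\beta^2|s-t|^2/2}$ for all $s,t\in T$ and
$\beta>0$. Let $G\sim\mathcal N(0,I_d)$ and $w(T)=\E\max_{t\in T}\inr{G,t}$. Then
\[
\log\E\exp\Big(\max_{t\in T}\xi_t\Big)\le20\,w(T)+4\max_{t\in T}|t|^2.
\]
\end{Lemma}

\begin{proof}
Take $G$ independent of $\xi$, and let $\E_G$ denote integration over $G$ alone.
For $\beta>0$ and $t,u\in T$, put
\begin{align*}
V_\beta(t)&=\E_G\max_{s\in T}\Big\{\inr{G,s-t}-\frac\beta2|s-t|^2\Big\}
\in[0,w(T)],\\
Z_\beta(u)&=\max_{t\in T}\big\{\xi_t-\xi_u-4\beta|t-u|^2-20V_\beta(t)\big\},
\qquad M=\sup_{\beta>0,\,u\in T}\E e^{\beta Z_\beta(u)}.
\end{align*}
Bounding the maximum of exponentials by their sum gives $M\le|T|<\infty$. We
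show that $M\le\sqrt M$. Then $M\le1$, and the choice $\beta=1$, $u=0$ proves
the lemma.

Fix $\beta$ and $u$, and set
$\phi(s)=\xi_s-\xi_u-\beta|s-u|^2+Z_{2\beta}(s)$. By the Cauchy--Schwarz
inequality, for each $s\in T$,
\begin{equation}\label{e:cs}
\E e^{\beta\phi(s)}\le
\big(\E e^{2\beta(\xi_s-\xi_u)-2\beta^2|s-u|^2}\big)^{1/2}
\big(\E e^{2\beta Z_{2\beta}(s)}\big)^{1/2}\le\sqrt M.
\end{equation}
The definition of $Z_{2\beta}(s)$ and the bound $|s-u|^2\le2|t-u|^2+2|s-t|^2$
give, for all $s,t\in T$,
\begin{equation}\label{e:split}
\xi_t-\xi_u\le\phi(s)+2\beta|t-u|^2+10\beta|s-t|^2+20V_{2\beta}(t).
\end{equation}
Let $\pi_t$ be the point of $T$ nearest to $t+G/(2\beta)$, with ties broken by a
fixed ordering of $T$. This point attains the maximum in $V_{2\beta}(t)$. Using
it as a candidate in $V_\beta(t)$ gives
\begin{equation}\label{e:area}
V_{2\beta}(t)+\frac\beta2\,\E_G|\pi_t-t|^2\le V_\beta(t).
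\end{equation}
Translating $G$ by $m=2\beta(t-u)$ turns $\pi_u$ into $\pi_t$. Hence, by
Jensen's inequality,
\begin{equation}\label{e:shift}
\E_Ge^{\beta\phi(\pi_u)}=\E_Ge^{\beta\phi(\pi_t)-\inr{G,m}-|m|^2/2}
\ge\exp\big(\beta\,\E_G\phi(\pi_t)-2\beta^2|t-u|^2\big).
\end{equation}
Take $s=\pi_t$ in~\eqref{e:split}, integrate over $G$, and apply~\eqref{e:area}
and~\eqref{e:shift}:
\[
\xi_t-\xi_u\le\frac1\beta\log\E_Ge^{\beta\phi(\pi_u)}
+4\beta|t-u|^2+20V_\beta(t).
\]
This holds for every $t$, so $e^{\beta Z_\beta(u)}\le\E_Ge^{\beta\phi(\pi_u)}$.
Since $\pi_u$ is independent of $\phi$, inequality~\eqref{e:cs} gives
$\E e^{\beta Z_\beta(u)}\le\sqrt M$, as required.
\end{proof}

\begin{Lemma}\label{l:b}
Let $T$ be a finite set, and write $\max x=\max_{t\in T}x_t$ for $x\in\R^T$. Let
$\xi_1,\dots,\xi_n$ be independent centered random vectors in $[-1,1]^T$ with
$\E\xi_{i,t}^2\le v$ for all $i$ and $t$, and let $S_n=\xi_1+\dots+\xi_n$. Then,
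for every $a\in\R^T$,
\[
\log\E e^{\max(a+S_n)}\le nv+\E\max(a+3S_n).
\]
\end{Lemma}

\begin{proof}
Let $n=1$. Subtracting a constant from $a$, we may assume that $\max a=a_s=0$
for some $s\in T$. Then $W=\max(a+\xi_1)$ satisfies $-1\le\xi_{1,s}\le W\le1$.
Therefore $W^2-\xi_{1,s}^2\le2(W-\xi_{1,s})$, and so $\E W^2\le v+2\E W$. As
$e^x\le1+x+x^2$ on $[-1,1]$ and $3a\le a$,
\[
\log\E e^W\le\E W+\E W^2\le v+3\E W\le v+\E\max(a+3\xi_1).
\]
For $n>1$, let $\E_n$ integrate over $\xi_n$ and $\E'$ over the other vectors.
We use in turn the induction hypothesis, the convexity of
$U\mapsto\log\E_ne^U$ (H\"older's inequality), and the case $n=1$:
\begin{align*}
\log\E e^{\max(a+S_n)}
&\le(n-1)v+\log\E_n\exp\big(\E'\max(a+3S_{n-1}+\xi_n)\big)\\
&\le(n-1)v+\E'\log\E_n\exp\big(\max(a+3S_{n-1}+\xi_n)\big)\\
&\le nv+\E\max(a+3S_n).\qedhere
\end{align*}
\end{proof}

\subsection{Stochastic argument}

\begin{Proposition}\label{p:main}
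Let Assumptions~\ref{a:data} and~\ref{a:convex} hold, let $(r,\rho)$ be
admissible, and write $\cF=\cF_{r,\rho}$. With probability greater than
$1-\delta$,
\begin{equation}\label{e:main}
P_N\cL_f\ge\frac12P\cL_f-\frac{r^2}{8A}\qquad\text{for all }f\in\cF.
\end{equation}
\end{Proposition}

\begin{proof}
Set $\psi_{i,f}=\cL_f(X_i,Y_i)$ for $i\in\cI$, and
$\psi_{i,f}=-L|f-f^*|(X_i)$ for $i\in\cO$. For every $i$,
\begin{equation}\label{e:lip}
\cL_f(X_i,Y_i)\ge\psi_{i,f},\qquad\psi_{i,f^*}=0,\qquad
|\psi_{i,f}-\psi_{i,g}|\le L|f-g|(X_i).
\end{equation}
Within each block $J\in\{\cI,\cO\}$ the processes $\psi_i$ are independent. Put
$D_J=\sup_{f\in\cF}\sum_{i\in J}(\E\psi_{i,f}-\psi_{i,f})$. Since
$\E|f-f^*|(X)\le r$ on $\cF$,
\begin{equation}\label{e:dec}
NP_N\cL_f\ge|\cI|\,P\cL_f-L|\cO|r-D_\cI-D_\cO\qquad\text{for all }f\in\cF.
\end{equation}
Let $\tau=2^{-11}/(LK)$. We claim that, for both blocks,
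\begin{equation}\label{e:lap}
\log\E e^{\tau D_J}\le40\,\tau L\,\Comp(\cF)+16\,\tau^2L^2Nr^2.
\end{equation}
By monotone convergence, it is enough to prove this when the supremum in $D_J$
runs over a finite set $H\subset\cF$ containing $f^*$.

\medskip\noindent\emph{Sub-Gaussian framework.}
Let $U=\psi_{i,f}-\psi_{i,g}$, and let $U'$ be an independent copy. Jensen's
inequality, the symmetry of $U'-U$, the convexity of $\cosh$
and~\eqref{e:lip} give
\[
\E e^{\beta(\E U-U)}\le\E\cosh\big(\beta(U'-U)\big)\le\E\cosh(2\beta U)
\le\E\cosh\big(2\beta L(f-g)(X)\big)\le e^{2\beta^2L^2\|f-g\|_{L_2}^2}.
\]
By independence, Lemma~\ref{l:sg} applies to the variables
$\tau\sum_{i\in J}(\E\psi_{i,f}-\psi_{i,f})$, indexed by the points
$2\tau L\sqrt{|J|}\,(f-f^*)$, $f\in H$, of a finite-dimensional subspace of
$L_2(\mu)$. As $|J|\le|\cI|\le N$, this gives~\eqref{e:lap}.

\medskip\noindent\emph{Bounded framework.}
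Here $2\tau L\le1$. Lemma~\ref{l:b} therefore applies to
$\xi_{i,f}=\tau(\E\psi_{i,f}-\psi_{i,f})$ with $a=0$ and $v=\tau^2L^2r^2$, and
gives $\log\E e^{\tau D_J}\le3\tau\E D_J+\tau^2L^2Nr^2$. Then~\eqref{e:lap}
follows from the classical symmetrization and contraction bounds~\cite{LT},
\[
\E D_J\le2\,\E\max_{f\in H}\sum_{i\in J}\sigma_i\psi_{i,f}
\le2L\Rad_J(H)\le2L\Rad_\cI(\cF).
\]
We recall why they hold. For the first, replace $\E\psi_{i,f}$ by an independent
copy $\psi'_{i,f}$ using Jensen's inequality, and note that $\psi_i'-\psi_i$ has
the law of $\sigma_i(\psi_i'-\psi_i)$. For the second, the identity
$\E_\sigma\max_f(a_f+\sigma b_f)=\frac12\max_{f,g}(a_f+a_g+|b_f-b_g|)$
and~\eqref{e:lip} let us replace $\psi_{i,f}$ by $Lf(X_i)$, one index at a time.
The third is Jensen's inequality, since $|J|\le|\cI|$.

\medskip\noindent\emph{Conclusion.}
Put $\theta=Nr^2/A$. For $s\le r$, convexity of $F$ gives
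$f^*+(s/r)(\cF-f^*)\subset\cF_{s,\rho}$, hence
$\Comp(\cF)\le(r/s)\Comp(\cF_{s,\rho})$. Let $s$ tend to $r_\cI(A,\rho)$ within
the set that defines it. With~\eqref{e:rate}, we get
$L\Comp(\cF)\le Nr\,r_\cI(A,\rho)/A\le2^{-13}\theta$. Since also $K\ge AL$, each
term on the right of~\eqref{e:lap} is at most $\tau\theta/128$. The
Cauchy--Schwarz inequality, which needs no independence between the blocks,
gives $\E e^{\tau(D_\cI+D_\cO)/2}\le e^{\tau\theta/64}$. By Markov's inequality
and~\eqref{e:rate},
\[
\bP\big(D_\cI+D_\cO>\theta/16\big)\le e^{-\tau\theta/64}
=\exp\Big(-\frac{Nr^2}{2^{17}ALK}\Big)<\delta.
\]
Finally $L|\cO|r\le\theta/16$ by~\eqref{e:rate}, $|\cI|\ge N/2$ and
$P\cL_f\ge0$. So~\eqref{e:dec} implies~\eqref{e:main} outside this event.
\end{proof}

\subsection{Deterministic argument}

Suppose that~\eqref{e:main} holds, and let $\hat f$ be either estimator. Let $f$
be the last point of the segment from $f^*$ to $\hat f$ that lies in $\cF$. Then
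$f=\hat f$, unless $\|f-f^*\|_{L_2}=r$ or $\|f-f^*\|=\rho$. The criterion
minimized by $\hat f$ is convex, so its value at $f$ is at most its value at
$f^*$.

\begin{proof}[Proof of Theorem~\ref{t:erm}]
We have $P_N\cL_f\le0$, so~\eqref{e:main} gives $P\cL_f\le r^2/(4A)$.
Assumption~\ref{a:bern} then rules out $\|f-f^*\|_{L_2}=r$. Hence
$\hat f_N=f$, which proves both bounds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:rerm}]
Now $P_N\cL_f+\lambda(\|f\|-\|f^*\|)\le0$. As $r^2/(8A)=\lambda\rho/2$,
inequality~\eqref{e:main} gives
\[
\tfrac12P\cL_f+\lambda\big(\|f\|-\|f^*\|\big)\le\tfrac12\lambda\rho.
\]
Since $\|f\|-\|f^*\|\ge-\rho$, we get $P\cL_f\le3\lambda\rho=3r^2/(4A)$, and
Assumption~\ref{a:bern} rules out $\|f-f^*\|_{L_2}=r$. Since $P\cL_f\ge0$, we
also get $\|f\|-\|f^*\|\le\rho/2$. A subgradient $z^*$ of the norm at a point
$v$ with $\|v-f^*\|\le\rho/20$ has dual norm at most $1$, so
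\[
z^*(f-f^*)\le\|f\|-\|v\|+\|v-f^*\|\le\|f\|-\|f^*\|+\frac\rho{10}\le\frac{3\rho}5.
\]
The sparsity equation then rules out $\|f-f^*\|=\rho$. Hence
$\hat f_N^\lambda=f$, which proves the three bounds.
\end{proof}

\section{Two conditions that cannot be dropped}\label{s:ex}

This appendix is not used in the proofs. In both examples
$\ell(u,y)=|u-y|$, $L=1$, $\cO=\emptyset$ and $f^*=0$. The constant $2^{13}$
in~\eqref{e:rate} may be replaced by any other.

\paragraph{It is not enough that $F-f^*$ be sub-Gaussian.}
Let $X=(\eta,U)$ be uniform on $\{-1,1\}\times\{1,\dots,m\}$. Let
$Y=2\eta\varepsilon$, where $\varepsilon$ is an independent sign with
$\bP(\varepsilon=1)=9/20$. Consider the convex class
\[
F=\Big\{(\eta,j)\mapsto s\eta(1+u_j/2):\ s\in[0,1],\ u\in[0,1]^m,\
\textstyle\sum_ju_j\le N\Big\}.
\]
Each $f(X)$ is symmetric and $s\le|f|\le3s/2$. Thus
$\E f(X)^{2k}\le3^{k-1}\|f\|_{L_2}^{2k}\le(2k-1)!!\,\|f\|_{L_2}^{2k}$, so
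$F-f^*$ is $1$-sub-Gaussian. Moreover $\cL_f=-\varepsilon|f(X)|$, so
$P\cL_f\ge\|f\|_{L_2}/15$ and Assumption~\ref{a:bern} holds with $r=1/2$ and
$A=15/2$. With independent standard Gaussian variables $g_j$, we have
$w(F)\le1+Nm^{-1/2}\,\E\max_j|g_j|\le2$ once $m$ is large in terms of $N$.
Therefore~\eqref{e:rate} holds with $\delta=1/2$ for large $N$.

For $N$ and then $m$ large, with probability greater than $1/2$, the $U_i$ are
distinct and more than $2N/5$ of the $\varepsilon_i$ equal $1$. On this event,
taking $s=1$ and $u$ the indicator of $\{U_i:\varepsilon_i=1\}$ gives
$P_N\cL_f<0$. As $P_N\cL_f$ is linear in $s$, every minimizer has $s=1$. Hence
$\|\hat f_N-f^*\|_{L_2}\ge1>r$.

\paragraph{In the bounded framework, $K=AL$ is not enough.}
Let $X\in\{0,1\}$ with $\bP(X=1)=N^{-2}$, and let $Y=2X$. Let
$F=\{sh:0\le s\le2\}$, where $h(0)=1/N$ and $h(1)=1$. Then $\cL_{sh}$ equals
$s/N$ if $X=0$ and $-s$ if $X=1$, so $P\cL_{sh}\ge s/(2N)$ for $N\ge3$. Take
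$r=\|h\|_{L_2}\in[1/N,\sqrt2/N]$, $A=4/N$ and $\delta=N^{-3}$. The class
$\cF_{r,\infty}$ is bounded and Assumption~\ref{a:bern} holds. Since
$\Rad_\cI(\cF_{s,\infty})\le s\sqrt N$, we have $r_\cI\le A/\sqrt N$. As
$r\ge A/4$, condition~\eqref{e:rate} with $K=AL$ holds for large $N$.

The event $X_1=1$ has probability $N^{-2}>\delta$. On it,
$NP_N\cL_h\le-1+(N-1)/N<0$. Hence $\hat f_N=2h$ and
$\|\hat f_N-f^*\|_{L_2}=2r$.

\end{document}
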